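\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Chang--Ge compactness theorem]{A short proof of compactness for conformally compact Einstein manifolds in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Chang and Ge on the compactness of Fefferman--Graham compactifications of conformally compact Einstein $4$-manifolds. The analysis at the boundary uses only linear elliptic theory and the maximum principle. The proof shows that the hypothesis on the second Yamabe constant can be omitted, and it gives the $T$-curvature version of the theorem with three fewer derivatives.
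\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the theorem of Chang and Ge \cite{CG} which, for conformally compact Einstein metrics in dimension four, deduces compactness in the interior from compactness on the boundary. Our purpose is to give a short and complete proof. We begin with the objects that appear in the statement.

Let $\bar X$ be a compact connected $4$-manifold with interior $X$ and boundary $M$. A metric $g^+$ on $X$ is \emph{conformally compact Einstein} (CCE) if $Ric_{g^+}=-3g^+$ and $\rho^2g^+$ extends to a smooth metric on $\bar X$ for some smooth defining function $\rho$ of $M$. The metrics induced on $M$ in this way form the conformal infinity. By \cite[Theorem 4.1]{FG}, each metric $\hat g$ in the conformal infinity determines a unique smooth defining function $\rho$ with
\begin{equation}\label{FG}
-\Delta_{g^+}\log\rho=3,\qquad \rho^2g^+|_{TM}=\hat g .
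\end{equation}
The metric $g=\rho^2g^+$ is the \emph{Fefferman--Graham (FG) compactification}. Its boundary is totally geodesic.

Let $W$ and $R$ be the Weyl tensor and the scalar curvature of $g$, and let $n$ be the outward unit normal. The indices $a,b,c$ are tangential, and Greek indices range over all four directions. Since the mean curvature vanishes, the two non-local boundary curvatures of \cite{CG} are
\begin{equation}\label{ST}
S_{ab}=\nabla^\mu W_{\mu anb}+\nabla^\mu W_{\mu bna}-\nabla_nW_{nanb},
\qquad T=\frac1{12}\frac{\p R}{\p n}.
\end{equation}
The first Yamabe constant is
\[
Y(X,M,[g])=\inf_{U\in C^1(\bar X)\setminus\{0\}}
\frac{\int_X\big(|\nabla U|^2+\frac16RU^2\big)}{\big(\int_XU^4\big)^{1/2}} .
\]
We write $\oint$ for integrals over subsets of the boundary. Both $\oint|S|$ and $\oint T$ are unchanged when $g$ is multiplied by a constant.

The result to be proved is the following.

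\begin{theo}\label{main}
Let $X$ be oriented with $M=\Sp^3$, and let $\{g_i^+\}$ be a family of CCE metrics on $X$. Let $\hat g_i$ be representatives of the conformal infinities with non-negative scalar curvature, and let $g_i$ be the associated FG compactifications. Suppose that
\begin{enumerate}
\item the metrics $\hat g_i$ form a compact family in $C^{k+3}$, where $k\ge2$;
\item $\displaystyle\lim_{r\to0}\,\sup_i\,\sup_{x\in M}\oint_{B(x,r)}|S_i|=0$;
\item $H_1(X,\Z)=H_2(X,\Z)=0$;
\item $Y(X,M,[g_i])\ge C_1$ for a constant $C_1>0$.
\end{enumerate}
Then, for every $\alpha\in(0,1)$, the family $\{g_i\}$ is compact in $C^{k+2,\alpha}$ up to diffeomorphisms fixing the boundary. That is, every sequence in it has a subsequence which, after pull-back by such diffeomorphisms, converges in $C^{k+2,\alpha}(\bar X)$ to a Riemannian metric.
\end{theo}

\begin{rema}
Theorem \ref{main} contains \cite[Theorem 1.1]{CG}. There it is also assumed that the $\hat g_i$ are Yamabe metrics and that the second (trace) Yamabe constants have a positive lower bound. We need neither assumption.
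\end{rema}

A few more lines give the version for the $T$-curvature, which is proved in \cite[Theorem 1.7]{CG} for $k\ge5$.

\begin{theo}\label{mainT}
Theorem \ref{main} remains true, for every $k\ge2$, when {\rm(2)} is replaced by
\begin{itemize}
\item[$(2')$] $\displaystyle\liminf_{r\to0}\,\inf_i\,\inf_{x\in M}\oint_{B(x,r)}T_i\ge0$.
\end{itemize}
\end{theo}

As in \cite{CG}, we bound the curvature by a blow-up argument and then bound the diameter. The simplifications are these.

\begin{itemize}
\item Linear elliptic estimates turn a $C^0$ bound on the curvature into a $C^{k+2,\alpha}$ bound on the metric. This removes the $\varepsilon$-regularity theory, the trace inequality, and the boundary formulas for higher derivatives of curvature.
\item The tensor $Z=W/\rho$ solves a linear elliptic system which does not degenerate at $M$, and its boundary value consists of $S$ and the Cotton tensor of $\hat g$. So Aronszajn's classical theorem replaces unique continuation for Einstein metrics at conformal infinity. Under $(2')$, Hopf's lemma is enough.
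\item The inequality $R\ge0$ comes from one application of the maximum principle, in place of a continuity argument in the scattering parameter.
\item Interior blow-up is excluded without a list of the space forms that embed in homology spheres, and without values of $\eta$-invariants.
\item The diameter bound comes from one integration by parts, in place of an analysis of the ends of a non-compact limit.
\end{itemize}

Section \ref{s2} collects the identities we need, and Section \ref{s3} contains the regularity estimate. The blow-up analysis is in Section \ref{s4}, first at the boundary and then in the interior. Section \ref{s5} completes the proofs.

\subsection*{Earlier work and attribution}
The compactness problem goes back to Anderson \cite{An08}. After \cite{CG}, Chang, Ge and Qing \cite{CGQ} removed both hypotheses on Yamabe constants when the boundary metrics lie in a compact set of positive Yamabe type. They did so by adding a second blow-up to the argument of \cite{CG}.

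A different approach began with the Liouville theorem of \cite{CG25}, which Loren \cite{Lo} and Mazurowski, Wang, Yao and Zhou \cite{MWYZ} have strengthened and simplified. It derives a differential inequality on the boundary for a renormalized distance function, and then compares the sharp Sobolev inequality with the Bishop--Gromov inequality. This is longer than our Section \ref{s42}, but it needs no hypothesis on $S$, a gain that we do not recover. The compactness theorems of \cite{CG25,Lo} concern a scalar-flat compactification, from which one passes to the FG compactification by \cite{WZ}. They require positive scalar curvature and $C^{6,\alpha}$ control on the boundary, so they do not contain Theorem \ref{main}.

From \cite{CG} we keep the blow-up scheme, the doubling, the last step of Proposition \ref{bdy}, and the idea of Lemma \ref{ricciflat}. Lemma \ref{ids} and the boundary values of the Schouten tensor are also found there. The use of the Bach equation for boundary regularity is due to Anderson \cite{An03}. The Dirichlet problem of Section \ref{s3} serves in \cite[\S4.4]{CG} to gain the last derivatives, and related bootstraps appear in \cite{CGJQ,Lo}.

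The tensor $Z$ is the rescaled Weyl tensor of Penrose and Friedrich, see \cite{Fr}. Lemma \ref{weyl} also follows from Biquard's theorem \cite{Bi}, and McGill \cite{Mc} uses unique continuation of the Weyl curvature for a Lorentzian analogue. Lemma \ref{pos} is a result of Case and Chang \cite{CC}. Our proof of it compares the gradient with that of a one-dimensional solution, in the manner of Kr\"oger \cite{Kg}.

Proposition \ref{ALE} is known as well, see \cite[\S4.3]{CG} and \cite{AES,Zh,CFSZ}. Our proof rests on the same two tools, Hantzsche's obstruction \cite{Ha} and the Hitchin--Thorpe inequality in Nakajima's form \cite{Na}, but it treats all groups at once. Like \cite{CG}, we quote the general structure theory of Ricci-flat $4$-manifolds. The statements are given in Section \ref{s43}.

\section{Some basic identities}\label{s2}

Everything in this section is local, so it also applies to the non-compact limits of Section \ref{s4}. Let $g=\rho^2g^+$ be smooth up to the boundary, with $Ric_{g^+}=-3g^+$ and with $\rho$ a defining function satisfying \eqref{FG}. Unmarked quantities refer to $g$, and those with a hat to $\hat g$. The Schouten tensors are $A=\frac12(Ric-\frac R6g)$ and $\hat A=\widehat{Ric}-\frac{\hat R}4\hat g$. We write $P*Q$ for a universal linear combination of contractions of $P\otimes Q$.

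\begin{lemm}\label{ids}
We have
\begin{gather}
\nabla^2\rho=-\tfrac12\rho\,Ric,\qquad |\nabla\rho|^2=1-\tfrac16R\rho^2,\label{rho}\\
6\,Ric(\nabla\rho,\cdot)=2R\,d\rho+\rho\,dR,\label{ricrho}\\
\Delta R=R^2-3|Ric|^2,\label{Q}\\
\Delta A=\tfrac16\nabla^2R+Rm*A.\label{Bach}
\end{gather}
In particular $\nabla\rho=-n$ on $M$, and $M$ is totally geodesic.
\end{lemm}

\begin{proof}
In terms of $g$, equation \eqref{FG} reads $\rho\Delta\rho-3|\nabla\rho|^2=-3$. Inserting this in
\[
Ric_{g^+}=Ric+2\rho^{-1}\nabla^2\rho+\rho^{-2}\big(\rho\Delta\rho-3|\nabla\rho|^2\big)g
\]
gives the first identity in \eqref{rho}, and its trace then gives the second. The differential of the second identity is \eqref{ricrho}. The divergence of \eqref{ricrho} is \eqref{Q}, by \eqref{rho} and $\dv Ric=\frac12dR$. Finally, \eqref{Bach} expresses the vanishing of the Bach tensor, which holds for every metric conformal to an Einstein metric in dimension four \cite[Chapter 4.H]{Be}.
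\end{proof}

We shall use two algebraic facts about a tensor $Z$ in dimension four which is trace-free and has the symmetries of a curvature tensor.
\begin{itemize}
\item[(W1)] If $Z(e,\cdot,\cdot,\cdot)=0$ for some $e\ne0$, then $Z=0$. Indeed, $Z$ is then a tensor of the same type on the $3$-dimensional space $e^\perp$.
\item[(W2)] As an endomorphism of $\Lambda^2$, $Z$ commutes with the Hodge star.
\end{itemize}

\begin{lemm}\label{Zlem}
The tensor $W$ vanishes on $M$, so $Z=\rho^{-1}W$ is smooth up to $M$. It satisfies
\begin{equation}\label{Zeq}
\nabla^\mu Z_{\mu\nu\kappa\lambda}=0,\qquad \Delta Z=Rm*Z.
\end{equation}
\end{lemm}

\begin{proof}
The Weyl tensor of the Einstein metric $g^+$ is divergence-free. By the conformal transformation law of the divergence, this means
\[
\rho\,\nabla^\mu W_{\mu\nu\kappa\lambda}=\nabla^\mu\rho\;W_{\mu\nu\kappa\lambda}.
\]
Hence $\dv Z=0$, and $W=0$ on $M$ by (W1).

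Regard $Z$ as a $2$-form with values in $\Lambda^2$. By (W2) its Hodge dual is also divergence-free, so $Z$ is closed:
\[
\nabla_\sigma Z_{\mu\nu\kappa\lambda}+\nabla_\mu Z_{\nu\sigma\kappa\lambda}+\nabla_\nu Z_{\sigma\mu\kappa\lambda}=0 .
\]
Apply $\nabla^\sigma$, commute the derivatives in the last two terms, and use $\dv Z=0$. This gives the second equation.
\end{proof}

\begin{lemm}\label{bv}
On $M$ we have
\begin{gather}
R=3\hat R,\qquad A_{ab}=\hat A_{ab},\qquad A_{an}=0,\qquad A_{nn}=\tfrac14\hat R,\label{Dir}\\
Z_{nanb}=-S_{ab},\qquad Z_{nabc}=\hat\nabla_c\hat A_{ab}-\hat\nabla_b\hat A_{ac}.\label{Zb}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{ricrho}, $A_{an}=0$ and $A_{nn}=R/12$. Since $M$ is totally geodesic and $W|_M=0$, the Gauss equation gives $A_{ab}=\hat A_{ab}$. Taking the trace of $A$ we find $R/6=\hat R/4+R/12$, and \eqref{Dir} follows.

On $M$ we have $\nabla W=d\rho\otimes Z$. Substituting this in \eqref{ST} and in the Bianchi identity $\nabla^\mu W_{\mu abc}=\nabla_bA_{ac}-\nabla_cA_{ab}$ gives \eqref{Zb}.
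\end{proof}

\section{Regularity}\label{s3}

We first recall the standard fact that a Sobolev inequality prevents collapsing, cf.\ \cite[Lemma 2.2]{He}.

\begin{lemm}\label{vol}
Suppose that on a complete $4$-manifold, possibly with boundary,
\begin{equation}\label{Sob}
C_1\Big(\int U^4\Big)^{1/2}\le\int\Big(|\nabla U|^2+\tfrac16RU^2\Big)
\end{equation}
for all compactly supported Lipschitz functions $U$. If $R\le6r^{-2}$ on $B(x,r)$, then $\vol B(x,r)\ge c_1r^4$, where $c_1=(C_1/32)^2$.
\end{lemm}

\begin{proof}
Let $\theta(s)=\vol B(x,s)/(c_1s^4)$. For $s\le r$, the choice $U=(s-d(x,\cdot))_+$ gives $\theta(s/2)\le\theta(s)^2$. If $\theta(r)<1$, then $\theta(2^{-j}r)\to0$, which is impossible in dimension four.
\end{proof}

We also use the following remark. Let $\psi$ be an isometry between two metrics which, in given charts, are uniformly positive definite and bounded in $C^{m,\alpha}$, with $m\ge1$. Then $\p\psi$ is bounded, and the transformation law of the Christoffel symbols,
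\begin{equation}\label{Chr}
\p^2\psi=\Gamma*\p\psi+(\tilde\Gamma\circ\psi)*\p\psi*\p\psi,
\end{equation}
bounds $\psi$ in $C^{m+1,\alpha}$.

\begin{theo}\label{reg}
Assume {\rm(1)} and {\rm(4)} of Theorem \ref{main}, and fix $\alpha\in(0,1)$. Let $K_i\ge1$ be constants such that $\bar g_i=K_i^2g_i$ satisfies $|Rm|\le1$, and let $q_i\in\bar X$. Then a subsequence of $(\bar X,\bar g_i,q_i)$ converges in the pointed $C^{k+2,\alpha}$ topology to a complete connected manifold $(\bar X_\infty,g_\infty,q_\infty)$, whose boundary is non-empty exactly when $d_{\bar g_i}(q_i,M)$ stays bounded. If $K_i\to\infty$, then $\p X_\infty$ is flat and $g_\infty$ is smooth up to the boundary.
\end{theo}

\begin{proof}
The metric $g=\bar g_i$ is the FG compactification of $g_i^+$ with boundary metric $K_i^2\hat g_i$, so Section \ref{s2} applies to it. It suffices to cover $\bar X$ by coordinate balls and half-balls of uniform size in which $g$ is uniformly positive definite and bounded in $C^{k+2,\alpha}$. Since $\alpha$ is arbitrary, convergence then follows by the usual Arzel\`a--Ascoli argument (\cite[Chapter 11]{Pe}, \cite[\S3]{AKKLT}). All bounds below are independent of $i$, and we shrink the charts finitely many times.

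\smallskip
{\it Step 1. Coordinates.} Since $M$ is totally geodesic, the double of $(\bar X,g)$ is a closed manifold with a $C^{2,1}$ metric, and the reflection $\sigma$ is an isometry. The double has $|Rm|\le1$, and by Lemma \ref{vol} the volumes of its unit balls are bounded below. These two bounds give a lower bound for the injectivity radius \cite{CGT}. Hence every point $p$ is the center of a harmonic chart $y$ of uniform size, in which $g$ is uniformly positive definite and bounded in $C^{1,\alpha}$ \cite{An90}.

If $p\in M$, arrange that the $dy^\mu$ are orthonormal at $p$, with $dy^0$ the inward conormal, and put
\[
x^0=\tfrac12(y^0-y^0\circ\sigma),\qquad x^a=\tfrac12(y^a+y^a\circ\sigma).
\]
These functions are harmonic and bounded, hence bounded in $C^{2,\alpha}$, and $dx=dy$ at $p$. So $x$ is a harmonic chart with the same properties as $y$. In it $\sigma$ is the map $x^0\mapsto-x^0$, and $\bar X=\{x^0\ge0\}$. By parity,
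\begin{equation}\label{par}
g_{0a}=0,\qquad \p_0g_{00}=\p_0g_{ab}=0\qquad\text{on }\{x^0=0\}.
\end{equation}
On $\bar X$ the function $x^0$ has zero Dirichlet data and the $x^a$ have zero Neumann data, so the chart is smooth up to $M$. From now on we work on $\bar X$, with these half-balls near $M$ and with balls elsewhere. In each chart
\begin{equation}\label{harm}
g^{\kappa\lambda}\p_\kappa\p_\lambda g_{\mu\nu}=-2R_{\mu\nu}+\mathcal P_{\mu\nu}(g,\p g),
\end{equation}
where $\mathcal P$ is quadratic in $\p g$.

\smallskip
{\it Step 2. Boundary data.} Suppose that $g$ is bounded in $C^{m,\alpha}$ in these charts, with $1\le m\le k$. By (1), $\hat g$ is uniformly positive definite and bounded in $C^{k+3}$ in the charts of a fixed atlas of $M$, dilated by $K_i$. By \eqref{Chr}, the coordinate changes between the two kinds of charts on $M$ are bounded in $C^{m+1,\alpha}$. So the Dirichlet data \eqref{Dir}, which read
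\[
R=3\hat R,\qquad A_{ab}=\hat A_{ab},\qquad A_{0a}=0,\qquad A_{00}=\tfrac14\hat Rg_{00},
\]
are bounded in $C^{m,\alpha}$. By Step 1 this applies with $m=1$.

\smallskip
{\it Step 3. The first derivative of $A$.} We use the local $C^{1,\alpha}$ estimate for scalar equations in divergence form with $C^\alpha$ coefficients and $C^{1,\alpha}$ Dirichlet data \cite[\S8.11]{GT}. The right side of \eqref{Q} is bounded, so $R$ is bounded in $C^{1,\alpha}$.

Let $N=\max_{\bar X}|\nabla A|$, which is finite. Write \eqref{Bach} as
\[
\nabla^\lambda\big(\nabla_\lambda A_{\mu\nu}-\tfrac16g_{\lambda\mu}\p_\nu R\big)=Rm*A .
\]
In coordinates, each component of $A$ therefore satisfies an equation
\[
\p_\lambda(g^{\kappa\lambda}\p_\kappa A_{\mu\nu})=\p_\lambda F^\lambda+F,
\qquad \|F^\lambda\|_{C^\alpha}+\|F\|_{L^\infty}\le C(1+N).
\]
Here $F^\lambda$ consists of terms $\Gamma*A$ and $\p R$, and $F$ of terms $\Gamma*\nabla A$, $\Gamma*\p R$ and $Rm*A$. Thus $\|A\|_{C^{1,\alpha}}\le C(1+N)$ in smaller charts, which we may assume still cover $\bar X$. Since $A$ is bounded, interpolation gives $N\le\frac12N+C$. Hence $A$ is bounded in $C^{1,\alpha}$.

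\smallskip
{\it Step 4. Iteration.} Suppose that $g$ and $A$ are bounded in $C^{m,\alpha}$, with $1\le m\le k$. By \eqref{harm} and \eqref{par}, each $g_{\mu\nu}$ solves a scalar Dirichlet or oblique derivative problem. Two applications of the Schauder estimates \cite[Chapter 6]{GT} bound $g$ in $C^{m+2,\alpha}$. If $m<k$, then by Step 2 the same estimates apply first to \eqref{Q} and then to \eqref{Bach}, and they bound $R$ and $A$ in $C^{m+1,\alpha}$. By induction, $g$ is bounded in $C^{k+2,\alpha}$.

If $K_i\to\infty$, the boundary of the limit is flat by (1). The limit then solves \eqref{Q}, \eqref{Bach}, \eqref{par} and \eqref{harm} with $A=0$ on the boundary. For these data the iteration never stops, and Schauder regularity shows that $g_\infty$ is smooth.
\end{proof}

\section{Blow-up analysis}\label{s4}

\subsection{Statement of the curvature bound}\label{s41}

The goal of this section is the following estimate.

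\begin{theo}\label{curv}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{mainT}, we have $\sup_i\max_{\bar X}|Rm_{g_i}|<\infty$.
\end{theo}

We need to know the sign of the scalar curvature.

\begin{lemm}\label{pos}
If $g=\rho^2g^+$ is an FG compactification with $\hat R\ge0$, then $R\ge0$ on $\bar X$. Equivalently, $|\nabla\rho|\le1$.
\end{lemm}

\begin{proof}
In this proof only, derivatives and norms are those of $g^+$. Let $w=\log\rho$ and $q=|\nabla w|$, so that $q=|d\rho|_g$. By \eqref{rho}, $q^2=1-\frac16R_g\rho^2$. As $R_g$ is smooth and $R_g=3\hat R\ge0$ on $M$, we have $q-1\le C\rho^3$.

Suppose that $\max q=1/\delta>1$. For $1<t<3/\delta$ put
\[
h(t)=(t-1)\Big(\frac3t-\delta\Big)>0,
\]
and let $G$ be a primitive of $1/h$. On $(1,1/\delta]$ we have $G(t)=\frac1{3-\delta}\log(t-1)+O(1)$. Hence the function $G(q)-w$, defined on $\{q>1\}$, is at most $\frac{\delta}{3-\delta}\log\rho+C$. It tends to $-\infty$ at $M$ and at interior points where $q=1$, so it attains its maximum. At a maximum point, since $\Delta w=-3$,
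\[
\nabla q=h\nabla w,\qquad \Delta q\le h(q^2h'-3),
\]
where $h$ and $h'$ are evaluated at $q$.

The first relation says that $\nabla w$ is an eigenvector of $\nabla^2w$ with eigenvalue $qh=|\nabla q|$. The other three eigenvalues have sum $-3-qh$. So Bochner's formula gives
\[
q\Delta q=|\nabla^2w|^2-|\nabla q|^2-3q^2\ge\tfrac13(3+qh)^2-3q^2 .
\]
We combine the two inequalities and insert $qh=(q-1)(3-\delta q)$ and $q^2h'=3-\delta q^2$:
\[
0\le qh(q^2h'-3)-\tfrac13(3+qh)^2+3q^2
=-\delta q^2(q-1)\Big(1-\frac{\delta(2q+1)}3\Big).
\]
The right side is negative, because $\delta(2q+1)<3\delta q\le3$. This is a contradiction.
\end{proof}

Suppose now that Theorem \ref{curv} fails. Then, along some sequence, there are points $p_i$ with
\[
K_i^2:=\max_{\bar X}|Rm_{g_i}|=|Rm_{g_i}|(p_i)\longrightarrow\infty .
\]
Put $\bar g_i=K_i^2g_i$ and $\bar\rho_i=K_i\rho_i$, so that $\bar g_i=\bar\rho_i^{\,2}g_i^+$. By a \emph{blow-up limit} we mean a limit of $(\bar X,\bar g_i,q_i)$ given by Theorem \ref{reg}, for any choice of base points $q_i$. We shall show that every blow-up limit is flat.

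\subsection{Blow-up at the boundary}\label{s42}

Let $(\bar X_\infty,g)$ be a blow-up limit with non-empty boundary. By Lemma \ref{pos}, $0\le\bar\rho_i\le d_{\bar g_i}(\cdot,M)$ and $|\nabla\bar\rho_i|\le1$. So by \eqref{rho} a subsequence of $\bar\rho_i$ converges in $C^2_{loc}$ to a function $\rho\ge0$ which vanishes on $\p X_\infty$ and satisfies \eqref{rho}. This function is smooth. It has no interior zero, because $|\nabla\rho|=1$ wherever $\rho=0$.

Thus $g^+=\rho^{-2}g$ is Einstein, \eqref{FG} holds, and Section \ref{s2} applies. The boundary is flat, so
\begin{equation}\label{lim}
R\ge0\ \text{ and }\ |\nabla\rho|\le1\ \text{ in }X_\infty,\qquad R=0\ \text{ on }\p X_\infty .
\end{equation}
The metric $g^+$ is complete. Indeed, $|d\log\rho|_{g^+}\le1$, so on a curve of finite $g^+$-length $\rho$ stays between two positive constants, and the $g$-length is finite too.

A unit ball $B$ of $\p X_\infty$ is a limit of balls of radius $K_i^{-1}$ in $(M,\hat g_i)$, and the metrics converge in $C^3$. By scale invariance, (2) implies $S=0$ on $\p X_\infty$, while $(2')$ implies $\oint_BT\ge0$.

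\begin{lemm}\label{weyl}
If $S=0$ on $\p X_\infty$, then $W\equiv0$.
\end{lemm}

\begin{proof}
By \eqref{Zb} and (W1), $Z=0$ on the boundary. The equation $\dv Z=0$ then gives $(\nabla_nZ)(n,\cdot,\cdot,\cdot)=0$ there, so $\nabla Z=0$ on the boundary, again by (W1). The equation $\Delta Z=Rm*Z$ now shows that $\nabla^2Z=0$ on the boundary.

Extend $g$ smoothly across a small piece of the boundary, and extend $Z$ by zero. We obtain a $C^2$ solution of $\Delta Z=Rm*Z$ on a connected manifold, and it vanishes on an open set. Aronszajn's theorem (\cite{Ar}, see also \cite{Ka}) states that a tensor field on a connected manifold which locally satisfies $|\Delta Z|\le C(|Z|+|\nabla Z|)$ and vanishes on an open set is identically zero. Hence $W=\rho Z\equiv0$.
\end{proof}

\begin{prop}\label{bdy}
A blow-up limit with non-empty boundary is flat, and on it $\rho=d(\cdot,\p X_\infty)$.
\end{prop}

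\begin{proof}
If $g$ is flat, then $|\nabla\rho|\equiv1$ by \eqref{rho}, and the flow line of $-\nabla\rho$ from $x$ reaches the boundary after length $\rho(x)$. So the second assertion follows from the first.

Assume $(2')$. By \eqref{Q}, $(\Delta-R)R\le0$. If $R\not\equiv0$, then \eqref{lim}, the strong maximum principle and Hopf's lemma give $T<0$ at every boundary point, contrary to $\oint_BT\ge0$. Hence $R\equiv0$, and $Ric\equiv0$ by \eqref{Q}. By \eqref{rho}, $\nabla\rho$ is then a parallel unit field. So $W(\nabla\rho,\cdot,\cdot,\cdot)=0$, and $g$ is flat by (W1).

Now assume (2). By Lemma \ref{weyl}, $g^+$ is a complete metric of constant curvature $-1$.

\smallskip
{\it Step 1. A covering by the upper half-space.} A component of $\p X_\infty$ is complete and flat, so it is covered by $(\R^3,dy^2)$. Pull back to this cover the normal form of $g^+$ given by the geodesic defining function $r$ \cite{Gr}. We get a local diffeomorphism $\pi$ from a neighborhood $\{0\le r<\epsilon(y)\}$ of the boundary in $[0,\infty)\times\R^3$ to $\bar X_\infty$, with
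\[
\pi^*g^+=r^{-2}(dr^2+h_r),\qquad h_r=dy^2-r^2\hat A+O(r^3)=dy^2+O(r^3).
\]
The shape operator of the level sets of $r$ is $\mathcal S=I-\frac r2h_r^{-1}\p_rh_r$. Since the curvature is $-1$, it satisfies the Riccati equation $-r\p_r\mathcal S+\mathcal S^2=I$. So $P=r^{-2}(\mathcal S-I)$ solves $\p_rP=rP^2$ with $P|_{r=0}=0$. Hence $P=0$ and $h_r=dy^2$.

Thus, for $r>0$, $\pi$ is a local isometry from a connected open subset of the upper half-space $\mathbb H^4$. As $g^+$ is complete and hyperbolic, $\pi$ extends to a Riemannian covering $\mathbb H^4\to(X_\infty,g^+)$.

\smallskip
{\it Step 2. The conformal factor.} Let $u=\log\big(r/(\rho\circ\pi)\big)$, so that $\pi^*g=e^{-2u}(dr^2+dy^2)$. This function is smooth on the closed half-space and vanishes at $r=0$. Let $\Delta_0$ be the Euclidean Laplacian and $v=\Delta_0u$. Both $\log r$ and $\log(\rho\circ\pi)$ have hyperbolic Laplacian $-3$, so
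\begin{equation}\label{u}
rv=2\p_ru .
\end{equation}
Applying $\Delta_0$ to \eqref{u} gives $\Delta_0v=0$. At $r=0$ we have $du=0$ by \eqref{u}. Since $R\circ\pi=6e^{2u}(v-|du|^2)$, it follows from \eqref{lim} that $v=0$ at $r=0$. The bound $|d\log\rho|_{g^+}\le1$ gives $|1-r\p_ru|\le1$, that is,
\[
0\le v\le4r^{-2}.
\]
A non-negative harmonic function on a half-space with zero boundary values is a multiple of $r$ (see \cite{BB}). So $v\equiv0$. By \eqref{u}, $u\equiv0$, and $g$ is flat.
\end{proof}

\subsection{Blow-up in the interior}\label{s43}

\begin{lemm}\label{ricciflat}
A blow-up limit without boundary is Ricci-flat, and $\vol B(x,r)\ge c_1r^4$ on it for all $x$ and $r$.
\end{lemm}

\begin{proof}
Let $q_i$ be the base points and $d_i=d_{\bar g_i}(\cdot,M)$, so that $d_i(q_i)\to\infty$. Fix $L>0$. By \eqref{FG}, $\bar\rho_i$ has no local minimum in $X$. So its minimum over $\{d_i\ge L\}$ is attained at a point $z_i$ with $d_i(z_i)=L$. Proposition \ref{bdy}, applied to the limits based at $z_i$, gives $\bar\rho_i(z_i)\to L$. Hence $\liminf\bar\rho_i(q_i)\ge L$ for every $L$.

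Since $|\nabla\bar\rho_i|\le1$, it follows that $\bar\rho_i\to\infty$ uniformly on balls of fixed radius about $q_i$. By \eqref{rho} and Lemma \ref{pos}, $0\le R_{\bar g_i}\le6\bar\rho_i^{\,-2}$. So the limit has $R\equiv0$, and then $Ric\equiv0$ by \eqref{Q}. The inequality \eqref{Sob} passes to the limit, and Lemma \ref{vol} applies for every $r$.
\end{proof}

We now recall three general results.
\begin{itemize}
\item[(A)] A complete Ricci-flat $4$-manifold $E$ with Euclidean volume growth has $\int|Rm|^2<\infty$ \cite[Theorem 1.13]{CN}. It is therefore ALE \cite{BKN}: it has one end, which is asymptotic to $\R^4/\Gamma$ for a finite group $\Gamma\subset SO(4)$ acting freely on $\Sp^3$. If $E$ is oriented, the Gauss--Bonnet and signature formulas give \cite{Na}
\begin{equation}\label{HT}
3\,|\tau(E)-\eta|\le2\Big(\chi(E)-\frac1{|\Gamma|}\Big),
\end{equation}
with equality if $E$ is hyperk\"ahler. Here $\tau$ is the signature and $\eta$ is the eta invariant of the round $\Sp^3/\Gamma$, suitably oriented. We use only that $|\eta|$ is determined by $\Gamma$.
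\item[(B)] If $\Gamma\subset SU(2)$ is finite and not cyclic, the minimal resolution of $\mathbb C^2/\Gamma$ carries a hyperk\"ahler ALE metric \cite{Kr}. It has $\chi=b+1$ and $|\tau|=b$, where $b\ge4$ is the number of vertices of a Dynkin diagram of type $D$ or $E$.
\item[(C)] A finite subgroup of $SO(4)$ acting freely on $\Sp^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$ \cite[\S4]{Sc}. Its Sylow subgroups are cyclic or generalized quaternion \cite[\S5.3]{Wo}.
\end{itemize}

\begin{prop}\label{ALE}
A blow-up limit $E$ without boundary is flat.
\end{prop}

\begin{proof}
By Lemma \ref{ricciflat} and (A), $E$ is ALE. So it is diffeomorphic to the interior of a compact domain $E_0\subset E$ with boundary $\Sp^3/\Gamma$. This domain embeds in $X$, and hence in $\Sigma=\bar X\cup_{\Sp^3}B^4$. By (3) and Poincar\'e duality, $\Sigma$ is an integral homology sphere.

Let $E_1$ be the closure of $\Sigma\setminus E_0$. The Mayer--Vietoris sequence gives
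\[
H_j(\Sp^3/\Gamma)\cong H_j(E_0)\oplus H_j(E_1),\qquad j=1,2 .
\]
So $H_2(E_0)=0$ and $H=H_1(E_0)$ is finite. In particular $\tau(E)=0$ and $\chi(E)\le1$, and \eqref{HT} yields
\begin{equation}\label{eta}
3|\eta|\le2-\frac2{|\Gamma|}<2 .
\end{equation}
By Alexander duality, $H_1(E_1)\cong H^2(E_0)\cong\operatorname{Ext}(H,\Z)\cong H$. Therefore
\begin{equation}\label{sq}
\Gamma/[\Gamma,\Gamma]\cong H\oplus H .
\end{equation}

By (C) we may assume $\Gamma\subset U(2)$. We claim that each Sylow subgroup $\Gamma_p$ lies in $SU(2)$. Its image in $H\oplus H$ is the whole $p$-primary part, which is cyclic only if it is trivial. So if $\Gamma_p$ is cyclic, then $\Gamma_p\subset[\Gamma,\Gamma]\subset SU(2)$. If $\Gamma_p$ is generalized quaternion, each of its elements is conjugate to its inverse, and so has eigenvalues $\{\lambda,\bar\lambda\}$ or $\{1,-1\}$. The second case is excluded because the action is free. This proves the claim. The Sylow subgroups generate $\Gamma$, so $\Gamma\subset SU(2)$.

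If $\Gamma$ were not cyclic, equality in \eqref{HT} for the space in (B) would give
\[
3|\eta|\ge3b-2\Big(b+1-\frac1{|\Gamma|}\Big)>b-2\ge2,
\]
contrary to \eqref{eta}. So $\Gamma$ is cyclic, and by \eqref{sq} it is trivial. Then $E$ has asymptotic volume ratio $1$, and it is flat by the Bishop--Gromov theorem.
\end{proof}

\subsection{Proof of Theorem \ref{curv}}

If the theorem fails, a blow-up limit based at the points $p_i$ of Section \ref{s41} has $|Rm|(p_\infty)=1$. This contradicts Proposition \ref{bdy} if the limit has a boundary, and Proposition \ref{ALE} if it does not. \qed

\section{Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainT}]
Take a sequence $g_i$ in the family. Its curvature is bounded by Theorem \ref{curv}.

\smallskip
{\it Step 1. The diameter.} By Lemma \ref{pos} there is a constant $\Lambda\ge4$ with $0\le R_{g_i}\le\Lambda$ for all $i$. For $g=g_i$, the identities \eqref{rho} give
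\[
-\dv\frac{\nabla\rho}{1+\rho}
=\frac{1+\frac12R\rho+\frac13R\rho^2}{(1+\rho)^2}\ \ge\ \frac R\Lambda .
\]
The integral of the left side over $X$ is $\vol(M,\hat g_i)$. Taking $U=1$ in (4), we obtain
\[
C_1\vol(X,g_i)^{1/2}\le\frac16\int_XR\le\frac\Lambda6\vol(M,\hat g_i)\le C .
\]
By Lemma \ref{vol}, all balls of radius $(6/\Lambda)^{1/2}$ have volume bounded below. So the number of disjoint such balls is bounded, and hence so is the diameter.

\smallskip
{\it Step 2. The diffeomorphisms.} Fix $\beta\in(\alpha,1)$ and apply Theorem \ref{reg} with exponent $\beta$ and with $K_i$ equal to a large constant. By Step 1 the limit is compact. So, along a subsequence, there are diffeomorphisms $\phi_i:\bar X_\infty\to\bar X$ such that $\phi_i^*g_i$ converges in $C^{k+2,\beta}$ to a Riemannian metric. It remains to correct them on the boundary.

Let $\psi_i=\phi_i|_{\p X_\infty}$. By (1) and \eqref{Chr}, the maps $\psi_i$ and $\psi_i^{-1}$ are bounded in $C^{k+3,\beta}$, so we may assume that they converge in $C^1$. Fix a large $j$. For $i\ge j$, the map $\psi_i^{-1}\circ\psi_j$ is $C^1$-close to the identity. With respect to a fixed smooth metric on $\p X_\infty$, write it as $y\mapsto\exp_yV_i(y)$, where the vector fields $V_i$ are small in $C^1$ and bounded in $C^{k+3,\beta}$.

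On a collar of $\p X_\infty$, let $\zeta(t)$ be a cut-off function with $\zeta(0)=1$ and $0\le\zeta\le1$, and put
\[
\Theta_i(t,y)=\big(t,\exp_y(\zeta(t)V_i(y))\big).
\]
Extended by the identity, the $\Theta_i$ are diffeomorphisms of $\bar X_\infty$ which are $C^1$-close to the identity and bounded in $C^{k+3,\beta}$. Then $\Phi_i=\phi_i\circ\Theta_i\circ\phi_j^{-1}$ is a diffeomorphism of $\bar X$ that fixes $M$ pointwise. The metrics $\Phi_i^*g_i$ are uniformly positive definite and bounded in $C^{k+2,\beta}$. A subsequence therefore converges in $C^{k+2,\alpha}$ to a Riemannian metric.
\end{proof}

\end{document}
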